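\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Negative powers of contractions]{A short proof of Esterle's conjecture on negative powers of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that every closed null set $E$ in the unit circle admits
a sequence $u_n\to\infty$ such that all Hilbert-space contractions $T$ with
$\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ are unitary.
This was proved by Ransford when $I-T^*T$ has finite rank, and by Ransford and by
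Verreault in general, each time by way of functional models.
Our proof uses a telescoping sum, a smooth cut-off function and the Cauchy--Schwarz inequality.
We also give an elementary construction of counterexamples on sets of positive measure.
\end{abstract}

\keywords{Contraction, Hilbert space, defect operator, Fourier series}

\subjclass[2020]{Primary 47A30; Secondary 42A16, 47A10, 47A60}

\maketitle

\section{Introduction}\label{S:intro}

In this note, Hilbert spaces are complex and operators are linear and bounded.
A \emph{contraction} is an operator of norm at most one.
We write $\sigma(T)$ for the spectrum of $T$, and $\TT$ for the unit circle.
Normalized Lebesgue measure on $\TT$ is denoted by $m$, and $|E|$ stands for $m(E)$.

A contraction $T$ with $\sigma(T)\subset\TT$ is invertible.
If its spectrum is small and its negative powers grow slowly, then $T$ is forced to be an isometry.
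Zarrabi \cite{Za93} proved this, even on Banach spaces, when $\sigma(T)$ is countable and
$\log\|T^{-n}\|=o(\sqrt{n})$.
On Hilbert spaces, Esterle was able to treat a large class of uncountable spectra.

\begin{theorem}[\protect{\cite[Theorem~6.4]{Es94}}]\label{T:Esterle}
Suppose that $E\subset\TT$ is closed and that $\log\dist(\cdot,E)$ is integrable on $\TT$.
Then every Hilbert-space contraction with spectrum in $E$ whose negative powers
grow at most polynomially is unitary.
\end{theorem}

By an example of Kellay \cite{Ke98}, no unbounded rate of growth serves for all closed
null sets at once. Esterle conjectured that each such set nevertheless has a rate of its own
(see \cite[Conjecture~1.3]{Ra24}).
The main theorem of Ransford's paper \cite[Theorem~1.5]{Ra24} confirms this for contractions with
$\rank(I-T^*T)<\infty$.
The restriction on the rank was recently removed, independently,
by Ransford \cite{Ra26} and by Verreault \cite{Ve26}, giving the following result.

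\begin{theorem}\label{T:main}
To each closed set $E\subset\TT$ with $|E|=0$ there corresponds a positive sequence $u_n\to\infty$
such that every Hilbert-space contraction $T$ satisfying $\sigma(T)\subset E$ and
$\|T^{-n}\|=O(u_n)$ as $n\to\infty$ is unitary.
\end{theorem}

The three existing proofs share a common framework.
The completely non-unitary part of $T$ is represented by its Sz.-Nagy--Foias model,
and the commutant lifting theorem is used to bound $\|T^{-n}\|$ from below
in terms of the characteristic function $\Theta$.
It then remains to show that $\|\Theta^{-1}\|$ must be large at points near the circle.
This is done with determinants and Hausdorff measures in \cite{Ra24},
with a removable-singularity theorem, following a suggestion of Nazarov, in \cite{Ra26},
and with estimates of harmonic measure in \cite{Ve26}.

Our purpose is to prove Theorem~\ref{T:main} without any of this machinery.
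We expand the identity operator in powers of $T$, using the Fourier series of a function
that equals $1$ near $E$ and has small $L^2$-norm, and we apply
$(I-T^*T)^{1/2}$ to the result. The rank of $I-T^*T$ plays no role,
so \cite[Theorem~1.5]{Ra24} is obtained as a special case.

Ransford also showed that the hypothesis $|E|=0$ cannot be weakened.

\begin{theorem}[\protect{\cite[Theorem~1.6]{Ra24}}]\label{T:converse}
Suppose that $E\subset\TT$ is closed with $|E|>0$, and that $(u_n)$ is a positive sequence tending to infinity.
Then some Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\rank(I-T^*T)=1$
has negative powers whose norms are unbounded but $O(u_n)$.
\end{theorem}

His proof rests on a quantitative corona theorem and on the existence of slowly decaying
singular inner functions. This too can be replaced by a direct argument.

In \S\ref{S:defect} we derive an estimate for the defect operator,
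and in \S\ref{S:mainproof} we deduce Theorem~\ref{T:main} from it.
The rest of the note is not needed for that proof:
\S\ref{S:converse} contains the construction for Theorem~\ref{T:converse},
and \S\ref{S:conclusion} gives an explicit choice of $(u_n)$.


\section{An estimate for the defect operator}\label{S:defect}

Let $T$ be a contraction on a Hilbert space $H$. Its \emph{defect operator}
$D:=(I-T^*T)^{1/2}$ satisfies $\|D\|\le1$ and
\[
\|Dx\|^2=\|x\|^2-\|Tx\|^2 \quad(x\in H).
\]
For $f\in L^1(\TT)$ and $n\in\ZZ$, we write
$\widehat f(n):=\int_\TT f(\zeta)\overline{\zeta}^n\,dm(\zeta)$.

We need two classical lemmas, both of which we prove.
The first is the computation behind the isometric dilation of a contraction
(see \cite[Chapter~I]{SFBK10}).

\begin{lemma}\label{L:telescope}
If $T$ is invertible, then, for all $x\in H$ and $N\ge0$,
\[
\sum_{n\ge -N}\|DT^nx\|^2\le\|T^{-N}x\|^2.
\]
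\end{lemma}

\begin{proof}
Since $\|DT^nx\|^2=\|T^nx\|^2-\|T^{n+1}x\|^2$, the sum telescopes.
\end{proof}

The second says that the smooth functional calculus of $T$ is supported on $\sigma(T)$.
This calculus goes back to Wermer \cite{We52} (see also \cite{CF68}),
and it is a standard tool in the study of negative powers.

\begin{lemma}\label{L:cutoff}
Suppose that $\sigma(T)\subset\TT$ and that $\|T^{-n}\|=O(n)$ as $n\to\infty$.
If $f\in C^\infty(\TT)$ equals $1$ on a neighbourhood of $\sigma(T)$ in $\TT$, then
\[
I=\sum_{n\in\ZZ}\widehat f(n)T^n,
\]
the series converging absolutely in operator norm.
\end{lemma}

\begin{proof}
Absolute convergence holds because $f$ is smooth and $\|T^n\|=O(|n|)$.
For $0<r<1$ and $\zeta\in\TT$, summing two geometric series gives
\[
K_r(\zeta):=\sum_{n\in\ZZ}r^{|n|}\overline{\zeta}^nT^n
=(I-r\overline{\zeta}T)^{-1}-(I-r^{-1}\overline{\zeta}T)^{-1}.
\]
The compact set $\supp(1-f)$ is disjoint from $\sigma(T)$.
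Hence, as $r\to1^-$, both terms on the right tend to $(I-\overline{\zeta}T)^{-1}$
uniformly on this set, and so
\[
I-\sum_{n\in\ZZ}r^{|n|}\widehat f(n)T^n=\int_\TT(1-f)K_r\,dm\to0.
\]
By dominated convergence, the left-hand side tends to $I-\sum_n\widehat f(n)T^n$.
\end{proof}

Together, the lemmas yield the key estimate.

\begin{proposition}\label{P:key}
If $T$ and $f$ are as in Lemma~\ref{L:cutoff}, then, for all $N\ge0$,
\begin{equation}\label{E:key}
\|D\|\le\|f\|_2\,\|T^{-N}\|+\sum_{n>N}|\widehat f(-n)|\,\|T^{-n}\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be a unit vector. By Lemma~\ref{L:cutoff}, we have $Dx=\sum_n\widehat f(n)DT^nx$, so
\[
\|Dx\|\le\sum_{n\ge-N}|\widehat f(n)|\,\|DT^nx\|+\sum_{n>N}|\widehat f(-n)|\,\|T^{-n}\|.
\]
By the Cauchy--Schwarz inequality, Parseval's identity and Lemma~\ref{L:telescope},
the first sum is at most $\|f\|_2\,\|T^{-N}\|$.
\end{proof}


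\section{Proof of Theorem~\ref{T:main}}\label{S:mainproof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
As $E$ is compact and $|E|=0$, for each $j\ge1$ we can choose $f_j\in C^\infty(\TT)$,
equal to $1$ on a neighbourhood of $E$, with $\|f_j\|_2\le1/j^2$.
As $f_j$ is smooth, we can then choose integers $0=N_0<N_1<N_2<\cdots$ such that
\[
\sum_{n>N_j}n\,|\widehat{f_j}(-n)|\le\frac1j \quad(j\ge1).
\]
Define
\[
u_n:=j \quad(N_{j-1}<n\le N_j).
\]
This sequence depends only on $E$, tends to infinity, and satisfies $u_n\le n$.

Now let $T$ be a Hilbert-space contraction with $\sigma(T)\subset E$ and
$\|T^{-n}\|\le Cu_n$ for all $n\ge1$.
Then $\|T^{-n}\|\le Cn$ for all $n\ge1$, and $\|T^{-N_j}\|\le Cj$ for all $j\ge1$.
Taking $f=f_j$ and $N=N_j$ in \eqref{E:key}, we obtain
\[
\|D\|\le\frac{1}{j^2}\,Cj+C\sum_{n>N_j}n\,|\widehat{f_j}(-n)|\le\frac{2C}{j}.
\]
Letting $j\to\infty$ gives $D=0$. Thus $T$ is an invertible isometry, that is, a unitary operator.
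\end{proof}


\section{Proof of Theorem~\ref{T:converse}}\label{S:converse}

The example is multiplication by the variable on a renormed subspace of $L^2(E)$.
We regard $L^2(E)$ as the space of functions in $L^2(\TT)$ that vanish off $E$.

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Choose integers $0<N_1<N_2<\cdots$ such that $u_n\ge j$ whenever $n\ge N_j$.
As $|E|>0$, there are disjoint Borel sets $A_j\subset E$ with $0<|A_j|\le2^{-j}/(j^2N_j)$.
Set $w:=\sum_{j\ge1}j1_{A_j}$, so that $w\in L^2(E)$.
Let $H$ be the space of those $f\in L^2(E)$ for which
\[
\|f\|_H^2:=\|f\|_2^2+\sum_{l<0}|\widehat{wf}(l)|^2<\infty.
\]
Each functional $f\mapsto\widehat{wf}(l)$ is continuous on $L^2(E)$,
so $H$ is isometric to a closed subspace of $L^2(E)\oplus\ell^2$, and is therefore a Hilbert space.
Define $(Tf)(\zeta):=\zeta f(\zeta)$. Then $T$ maps $H$ bijectively onto itself, and
\begin{equation}\label{E:powers}
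\|T^nf\|_H^2=\|f\|_2^2+\sum_{l<-n}|\widehat{wf}(l)|^2 \quad(f\in H,\ n\in\ZZ).
\end{equation}
In particular $\|f\|_H^2-\|Tf\|_H^2=|\widehat{wf}(-1)|^2$,
so $T$ is a contraction and $\rank(I-T^*T)\le1$.

We first bound the negative powers from above.
Given $n\ge1$, let $k$ be the number of indices $j$ with $N_j\le n$, so that $k\le\min\{u_n,n\}$.
Write $w=w'+w''$, where $w':=\sum_{j\le k}j1_{A_j}$.
Then $\|w'\|_\infty\le k$ and $n\|w''\|_2^2\le\sum_{j>k}2^{-j}n/N_j\le1$, whence
\[
\Bigl(\sum_{l=0}^{n-1}|\widehat{wf}(l)|^2\Bigr)^{1/2}
\le\|w'f\|_2+\sqrt{n}\,\|w''f\|_1\le(k+1)\|f\|_2 \quad(f\in H).
\]
By \eqref{E:powers}, it follows that $\|T^{-n}\|\le k+2$.
Thus $\|T^{-n}\|$ is both $O(u_n)$ and $O(n)$.

For a lower bound, take $f:=1_{A_j}$. Then $wf=jf$, so $f\in H$, and \eqref{E:powers} gives
\[
\|T^{-2n}\|\ge\frac{\|T^{-n}f\|_H}{\|T^nf\|_H}\to\sqrt{1+j^2} \quad(n\to\infty).
\]
As $j$ is arbitrary, the negative powers are unbounded.
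In particular, $T$ is not an isometry, so $\rank(I-T^*T)=1$.

Finally, let $\lambda\in\CC\setminus E$, and choose $\psi\in C^\infty(\TT)$ with
$\psi(\zeta)=1/(\zeta-\lambda)$ on $E$.
The series $\sum_{n\in\ZZ}\widehat\psi(n)T^n$ converges in operator norm.
Since convergence in $H$ implies convergence in $L^2(E)$, its sum is multiplication by $\psi$,
which is an inverse for $T-\lambda I$. Hence $\sigma(T)\subset E$.
\end{proof}


\section{Conclusion}\label{S:conclusion}

The estimate \eqref{E:key} also provides a formula for $(u_n)$.
Assume that $E$ is a non-empty closed null set, and let $E_t$ be the set of points of $\TT$
within arc-length distance $t$ of $E$. Then Theorem~\ref{T:main} holds with
\[
u_n:=|E_{1/\sqrt n}|^{-1/3}.
\]
Indeed, $u_n\to\infty$ and $u_n=O(n^{1/6})$.
Given $N\ge1$, put $t:=1/\sqrt N$, and let $f$ be the convolution of $1_{E_{t/2}}$
with a fixed non-negative smooth bump, rescaled to have mean $1$ and support in an arc of radius $t/4$ about $1$.
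Then $f=1$ near $E$, and $\|f\|_2\le|E_t|^{1/2}$,
and $|\widehat f(-n)|\le A(tn)^{-5}$ for $n\ge1$, where $A$ is an absolute constant.
If $T$ satisfies the hypotheses of the theorem, then \eqref{E:key} gives
\[
\|D\|=O\bigl(|E_{1/\sqrt N}|^{1/6}+N^{-1/2}\bigr) \quad(N\to\infty),
\]
so $D=0$. This rate is not optimal in general, as Theorem~\ref{T:Esterle} shows.

In the language of harmonic analysis, the vectors $DT^nx$ are the Fourier coefficients of a
vector-valued distribution carried by a null set, and Lemma~\ref{L:telescope} says that their
partial square sums grow slowly.
Showing that such a distribution vanishes, by localizing to a thin neighbourhood of its support
and applying the Cauchy--Schwarz inequality, is a well-known technique (see for example \cite{AH76}).
Shrinking cut-off functions also appear, in the plane, in the argument of Nazarov used in \cite{Ra26},
and a step function built by a similar diagonal choice appears in \cite{Ve26}.
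What is new here, as far as we know, is the application of the technique directly to the sequence $(DT^nx)$,
which makes the functional model unnecessary.


\end{document}
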